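\documentclass[a4paper, 12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsfonts}
\usepackage[hmargin=2.5cm, vmargin=2.5cm]{geometry}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}

\title[Cut-off for arbitrary central random walks]{Cut-off for arbitrary central random walks on free orthogonal quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\var}{var}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\O}{\mathcal{O}}
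\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\begin{abstract}
We compute the total variation distance to the Haar state of every central random walk on $O_N^+$, at every time, with an error of optimal order $1/N$. It follows that the quantum uniform plane Kac walk has a cut-off, with an explicit profile, whatever the law of the angle. We also obtain a necessary and sufficient condition for a central random walk to have a cut-off, and the complete list of the profiles which occur. The last two results extend to quantum permutation groups.
\end{abstract}

\maketitle

\section{Introduction}

A sequence of random walks has a \emph{cut-off} if its distance to equilibrium falls from nearly $1$ to nearly $0$ during a period which is negligible compared with the time already elapsed. The first example, random transpositions, is due to P. Diaconis and M. Shahshahani \cite{DS}. On compact Lie groups, a basic model is the uniform plane Kac walk on $SO(N)$, each step of which is a rotation of angle $\theta$ in a random plane. Its study was begun by J. Rosenthal \cite{Ros} and completed by B. Hough and Y. Jiang \cite{HJ}, who also allowed $\theta$ to be random.

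A. Freslon introduced in \cite{Fre} the analogous walk on the free orthogonal quantum group $O_N^+$ and obtained a cut-off at $N\ln(N)/2(1-\cos\theta)$ steps. For a random angle he had to assume that the support of its law stays away from $0$, and the general case was left open (see also the introduction of \cite{Fre2}). A. Freslon, L. Teyssier and S. Wang \cite{FTW} then extended the total variation distance to all states. They computed the \emph{profile}, that is the shape of the fall, for Brownian motion on $O_N^+$ and on $S_N^+$ and for quantum random transpositions. J. Delhaye \cite{Del1, Del2} obtained partial profiles for Brownian motions on other free quantum groups. These works deal with particular processes. To our knowledge, no result covering all central walks was available.

Our purpose is to give such a result. A central state on $O_N^+$ is described by the law of a random variable $T\in[-N,N]$, the trace of one step. This law will be arbitrary, and may depend on $N$ in any way. Let $D_N(k)$ be the distance to the Haar state after $k$ steps, and set
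\begin{equation}\label{eq:F}
F(x)=\begin{cases}\dfrac{2}{\pi}\left(1-\dfrac{1}{x^2}\right)\arcsin\left(\dfrac{x}{2}\right)+\dfrac{(2+x^2)\sqrt{4-x^2}}{4\pi x} & \text{if } 0<x\le 2,\\[8pt] 1-x^{-2} & \text{if } x\ge 2,\end{cases}
\end{equation}
with $F(0)=0$. The function $c\mapsto F(e^{-c})$ is a closed form of the Brownian profile of \cite{FTW}. Our main result, Theorem \ref{thm:main}, states that any product of pure central states is within $O(1/N)$ of a single transition of the free Ornstein--Uhlenbeck process. It has the following consequences.
\begin{itemize}
\item If $T=t$ is deterministic, then $D_N(k)=F(N|t/N|^k)+O(1/N)$ uniformly in $t\in[-N,N]$ and $k\ge2$. The order of the error is optimal (Corollary \ref{cor:pure} and Remark \ref{rem:optimal}).
\item For the Kac walk with any law of the angle other than $\delta_0$, set $\bar\tau=2\E(1-\cos\theta)$. Then $D_N(k)=F(N(1-\bar\tau/N)^k)+O(\ln(N)/N)$, uniformly in the law and in $k$. In particular, there is always a cut-off at $N\ln(N)/\bar\tau$ steps (Theorem \ref{thm:kac}).
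\item In general, set $\ell=\ln(N/\max(|T|,2))$. The mixing time is of order $\ln(N)/\E(\ell)$, and there is a cut-off at a time tending to infinity \emph{if and only if}
\[
\E(\ell^2)=o\big(\ln(N)\,\E(\ell)\big)
\]
(Theorem \ref{thm:criterion}). Bounded times and L\'evy processes are settled as well.
\item The profiles of central walks form two explicit families, indexed by infinitely divisible laws, and every member of these families occurs (Theorem \ref{thm:profiles}).
\end{itemize}
Centrality is the only assumption, and we prove nothing about non-central states. For comparison, profiles of walks on conjugacy classes of classical symmetric groups are the subject of the recent work \cite{Tey}.

The difficulty is that before the threshold the walk has no density, so that $L^2$ estimates are unavailable. In \cite{FTW} this is overcome by computing the law of the process. We compare instead each \emph{step}, in operator norm, with the free Ornstein--Uhlenbeck semigroup, and show that the errors can be summed. We borrow from \cite{HJ} the idea of conditioning on the steps, and from \cite{FTW} the reduction to measures on an interval and the limiting free Meixner laws.

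The paper is organized as follows. Section \ref{sec:prelim} recalls the setting and studies the limiting laws. Section \ref{sec:orth} contains the results on $O_N^+$, starting with pure states and ending with arbitrary ones. Quantum permutation groups are treated in Section \ref{sec:further}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $N\ge3$ and $C$ denotes an absolute constant whose value may change from line to line.

\subsection{Compact quantum groups}

The algebra $\O(O_N^+)$ of \cite{Wan1} is the universal $*$-algebra generated by the self-adjoint entries of an orthogonal $N\times N$ matrix $[u_{ij}]$, with coproduct $\Delta(u_{ij})=\sum_k u_{ik}\otimes u_{kj}$. We write $C(O_N^+)$ for its enveloping C*-algebra and $h$ for the Haar state. Define polynomials by $u_0=1$, $u_1=X$ and $Xu_n=u_{n+1}+u_{n-1}$, so that
\begin{equation}\label{eq:cheb}
u_n(z+z^{-1})=z^n(1+z^{-2}+\dots+z^{-2n}).
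\end{equation}
They form an orthonormal basis for the semicircle law $\dd\sigma=(2\pi)^{-1}\sqrt{4-y^2}\,\dd y$ on $[-2,2]$. By \cite{Ban1}, the irreducible representations are indexed by $n\ge0$. Their characters are $\chi_n=u_n(\chi_1)$, where $\chi_1=\sum_i u_{ii}$, and their dimensions are $d_n=u_n(N)$.

Let $q\in\,]0,1[$ be given by $q+q^{-1}=N$ and set $L=\ln(1/q)$. Then
\[
1/N\le q\le\min(2/N,2/5)\quad\text{and}\quad q^{-n}\le d_n\le q^{-n}/(1-q^2).
\]

\subsection{Random walks and central states}\label{subsec:central}

States are convolved by $\varphi\ast\psi=(\varphi\otimes\psi)\circ\Delta$. Following \cite{FTW}, $\|\varphi-\psi\|_{TV}$ is half the norm of $\varphi-\psi$ in $C(O_N^+)^*$. This is the distance used in \cite{Fre} when both states are normal on $L^\infty(O_N^+)$. A state is \emph{central} if its value on each irreducible representation is a scalar matrix.

Let $\M$ be the space of real measures on $[-N,N]$, with its norm $\|\cdot\|=2\|\cdot\|_{TV}$. An element $m\in\M$ is determined by the numbers $\widehat m(n)=\int u_n\,\dd m$. We will use the following facts, which rest on \cite[Lem 4.2]{Bra} and are explained in \cite[Sec 2.1 and 3.1]{FTW}. The central states are in bijection with the probability measures $\mu\in\M$ through $\varphi_\mu(\chi_n)=\widehat\mu(n)$. Moreover,
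\[
h=\varphi_\sigma,\qquad \|\varphi_\mu-\varphi_\nu\|_{TV}=\|\mu-\nu\|_{TV},\qquad (\varphi_\mu\ast\varphi_\nu)(\chi_n)=\widehat\mu(n)\widehat\nu(n)/d_n.
\]
The states $\varphi_t=\varphi_{\delta_t}$ are called the \emph{pure} central states. If $m\in\M$ has total mass one, the Cauchy--Schwarz inequality gives the upper bound lemma
\begin{equation}\label{eq:ubl}
\|m-\sigma\|^2\le\sum_{n\ge1}\widehat m(n)^2.
\end{equation}

Given a probability measure $\mu=\mu_N$ on $[-N,N]$, we set $D_N(s)=\|\varphi_\mu^{\ast\lfloor s\rfloor}-h\|_{TV}$, a non-increasing function of $s$.

\begin{de}
The walks have a \emph{cut-off} at $k_N$ if $D_N((1-\epsilon)k_N)\to1$ and $D_N((1+\epsilon)k_N)\to0$ for all $0<\epsilon<1$. A continuous non-increasing function $f$, with limit $1$ at $-\infty$ and $0$ at $+\infty$, is a \emph{profile} if there are $k_N\to\infty$ and $0<\omega_N=o(k_N)$ such that $D_N(k_N+c\omega_N)\to f(c)$ for all $c\in\R$.
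\end{de}

\subsection{The limiting laws}

For $x\in\R$ and $|y|<2$, set
\[
p_x(y)=\frac{1}{1-xy+x^2}\quad\text{and}\quad \eta_x=p_x\sigma+(1-x^{-2})_+\,\delta_{x+1/x},
\]
with $\eta_0=\sigma$. These are the free Meixner laws appearing in \cite{FTW}, where the first assertion below can be found. Note that $\eta_x\in\M$ when $|x|\le1/q$.

\begin{lem}\label{lem:eta}
The measure $\eta_x$ is a probability measure with $\widehat\eta_x(n)=x^n$, and $\|\eta_x-\sigma\|_{TV}=F(|x|)$. The function $F$ is increasing and concave, $F(x)\le\min(1,x)$, and
\begin{equation}\label{eq:Flip}
0\le F(a)-F(b)\le\min(1,a)\ln(a/b)\qquad(0<b\le a).
\end{equation}
\end{lem}

\begin{proof}
For $|x|<1$ we have $p_x=\sum x^nu_n$, and the case $|x|=1$ follows by dominated convergence. For $|x|>1$, the density $p_x=x^{-2}p_{1/x}$ contributes $x^{-n-2}$ to $\widehat\eta_x(n)$ and the atom contributes $x^n-x^{-n-2}$.

By symmetry we may assume $x>0$. Since $p_x(y)<1$ exactly when $y<x$, the distance is $\int_{y<x}(1-p_x)\,\dd\sigma$. This equals $1-x^{-2}$ for $x\ge2$ and is real-analytic on $]0,2[$. For $x=2\cos\alpha<1$ it equals
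\[
\int_{y>x}(p_x-1)\,\dd\sigma=\frac1\pi\sum_{n\ge1}x^n\left(\frac{\sin(n\alpha)}{n}-\frac{\sin((n+2)\alpha)}{n+2}\right).
\]
As $1-xe^{i\alpha}=e^{i(2\alpha-\pi)}$, we have $\sum_{n\ge1}x^n\sin(n\alpha)/n=\pi-2\alpha=2\arcsin(x/2)$, and \eqref{eq:F} follows.

On $]0,2[$, differentiation gives $x^3F'(x)=\frac4\pi\arcsin(x/2)+\frac{1}{2\pi}x(x^2-2)\sqrt{4-x^2}$, whose derivative is $\frac2\pi x^2\sqrt{4-x^2}$. Hence for all $x>0$,
\[
F'(x)=\frac2\pi\int_0^1s^2\sqrt{(4-s^2x^2)_+}\,\dd s.
\]
This is positive, non-increasing and at most $4/(3\pi)$. Concavity yields $xF'(x)\le F(x)$, whence \eqref{eq:Flip}.
\end{proof}

We also need mixtures of these laws. Put $p_\infty=0$. For a random variable $\xi$ in the one-point compactification $\R\cup\{\infty\}$, set
\[
\F(\xi)=\int\big(1-\E(p_\xi)\big)_+\,\dd\sigma.
\]
If $\xi$ is finite, this is $\|\E(\eta_\xi)-\sigma\|_{TV}$. If $\xi\in\{0,\infty\}$, it is $\P(\xi=\infty)$. Moreover $\F(-\xi)=\F(\xi)$.

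\begin{lem}\label{lem:mix}
The functional $\F$ is continuous for convergence in law on $\R\cup\{\infty\}$. If $\xi\ge0$ has mean $b>0$ and finite variance, then
\[
F(b)-C\frac{\var(\xi)}{\max(1,b)^2}\le\F(\xi)\le F(b).
\]
\end{lem}

\begin{proof}
Both $p_x(y)$ and $\int p_x\,\dd\sigma=\min(1,x^{-2})$ are continuous in $x\in\R\cup\{\infty\}$. By Scheff\'e's lemma, $x\mapsto p_x\in L^1(\sigma)$ is continuous. The first assertion then follows from Skorokhod's representation theorem.

The upper bound is $\F(\xi)\le\E(F(\xi))\le F(b)$. For the lower bound, set $B=\max(1,b)$, $I=\,]-2,\min(b,2)[$ and $\Phi(x)=\int_I(1-p_x)\,\dd\sigma$. Then $|\Phi|\le1$, $\Phi(b)=F(b)$ and $\F(\xi)\ge\E(\Phi(\xi))$. For $y\in I$ we have $1-by+b^2\ge\max(1,(b-1)^2)\ge B^2/4$. Thus if $|x-b|\le B/48$, then $|2x-y|\le6B$ and $1-xy+x^2\ge B^2/8$. On this interval we therefore have $|\Phi'|\le C/B$ and $|\Phi''|\le C/B^2$. Since $\Phi$ is bounded, it follows that
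\[
|\Phi(x)-\Phi(b)-\Phi'(b)(x-b)|\le C(x-b)^2/B^2
\]
for every real $x$. Taking expectations concludes the proof.
\end{proof}

\section{Free orthogonal quantum groups}\label{sec:orth}

For $2\le|t|\le N$, let $z(t)$ be the solution of $z+z^{-1}=t$ with $|z|\ge1$. For $|t|<2$, let $z(t)=1$. In both cases $|u_n(t)|\le(n+1)|z(t)|^n$. We set
\[
r(t)=qz(t),\qquad Y(t)=-\ln|r(t)|\in[0,L],\qquad \ell(t)=\ln\frac{N}{\max(|t|,2)}.
\]
The difference $Y-\ell=\ln\big((1+q^2e^{2Y})/(1+q^2)\big)$ is a convex function of $Y\in[0,L]$, which vanishes at $0$ and is at most $\ln 2$. Hence
\begin{equation}\label{eq:Yl}
0\le Y-\ell\le\min\left(\frac{\ln2}{L}\,Y,\;q^2(e^{2Y}-1)\right).
\end{equation}

\subsection{Pure state random walks}

Call a bounded operator $A$ on $\M$ a \emph{multiplier} with symbol $a(n)$ if $\widehat{Am}(n)=a(n)\widehat m(n)$ for all $m$ and $n$. Multipliers commute, and $A\sigma=a(0)\sigma$. Convolution by $\varphi_t$ defines a multiplier $P_t$ with symbol $u_n(t)/d_n$. It preserves probability measures, hence is a contraction.

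\subsubsection{Comparison with the free Ornstein--Uhlenbeck semigroup}

We will compare $P_t$ with the multiplier of symbol $r(t)^n$. On $[-2,2]$, the latter is the transition operator of the free Ornstein--Uhlenbeck process \cite{Bia, BKS}. We need it on the whole of $[-N,N]$, so we recall the computation (see \cite{YW} for free Brownian kernels started outside the support).

\begin{lem}\label{lem:K}
For $|r|\le1$, there is a multiplier $K_r$ with symbol $r^n$, and it preserves probability measures.
\end{lem}

\begin{proof}
Let $|r|<1$ and $s\in[-N,N]\setminus\{\pm2\}$. Write $s=\zeta+\zeta^{-1}$, with $\zeta$ either of modulus one or real with $|\zeta|>1$. By \eqref{eq:cheb}, the numbers $r^nu_n(s)$ are the integrals of the $u_n$ against
\[
\frac{\zeta\eta_{r\zeta}-\zeta^{-1}\eta_{r/\zeta}}{\zeta-\zeta^{-1}}=(1-r^2)\,p_{r\zeta}\,p_{r/\zeta}\,\sigma+\frac{(1-|r\zeta|^{-2})_+}{1-\zeta^{-2}}\,\delta_{r\zeta+1/(r\zeta)},
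\]
where $\eta_x=p_x\sigma$ for complex $|x|<1$ and the last term is omitted if $|r\zeta|\le1$. The factors $p_{r\zeta}$ and $p_{r/\zeta}$ are positive or conjugate, so this is a probability measure on $[-N,N]$. By continuity in $s$ and $r$, for all $|r|\le1$ the map $u_n\mapsto r^nu_n$ extends to a unital contraction of $C([-N,N])$. Let $K_r$ be its adjoint.
\end{proof}

For $0\le w\le1/6$, the multiplier $H_w=(1-wK_w)/(1-w)$ has symbol $1+w+\dots+w^n$ and satisfies
\begin{equation}\label{eq:H}
\|H_w-1\|\le\frac{2w}{1-w}\le\frac25.
\end{equation}
Note that $q^2\le z(t)^{-2}\le1/6$ when $3\le|t|\le N$.

\begin{lem}\label{lem:Kbounds}
Let $|r|\le1$, $|s|\le N$ and $x=rz(s)$. Then
\[
\|K_r\delta_s-\sigma\|\le C\min(1,|x|)\quad\text{and}\quad\|K_r\delta_s-\eta_x\|\le Cz(s)^{-2}\min(1,|x|).
\]
\end{lem}

\begin{proof}
The first bound is trivial for $|x|>1/2$. Otherwise it follows from \eqref{eq:ubl} and $|r^nu_n(s)|\le(n+1)|x|^n$. Together with Lemma \ref{lem:eta}, it gives the second one when $|s|<3$. If $|s|\ge3$ and $w=z(s)^{-2}$, then $K_r\delta_s=H_w\eta_x$ by \eqref{eq:cheb}. Thus $K_r\delta_s-\eta_x=(H_w-1)(\eta_x-\sigma)$, and we apply \eqref{eq:H}.
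\end{proof}

The next estimate is the key one. Because its right-hand side vanishes at $t=N$, no lower bound on the size of the steps will be needed.

\begin{lem}\label{lem:key}
If $3\le|t|\le N$, then $P_t=G_tK_{r(t)}$ for a multiplier $G_t$ such that $G_t\sigma=\sigma$ and
\[
\|G_t-1\|\le Cq^2\big(r(t)^{-2}-1\big).
\]
\end{lem}

\begin{proof}
Let $w=z(t)^{-2}=q^2r(t)^{-2}$. By \eqref{eq:H}, $H_{q^2}$ has an inverse of norm at most $2$, and by \eqref{eq:cheb} the factorization holds with $G_t=H_wH_{q^2}^{-1}$. It remains to show that $\|H_w-H_{q^2}\|\le C(w-q^2)$.

If $w\ge2q^2$, this follows from \eqref{eq:H}. Assume that $w\le2q^2$, and for $j\ge1$ consider
\[
Q_jm=m-\sum_{n<j}\widehat m(n)\,u_n\sigma.
\]
This is a multiplier with symbol $\mathbf 1_{n\ge j}$. Since $|\widehat m(n)|\le d_n\|m\|$ and $\|u_n\sigma\|\le1$, we have $\|Q_j\|\le1+\sum_{n<j}d_n\le Cq^{1-j}$. Comparing symbols shows that $H_w-H_{q^2}=\sum_{j\ge1}(w^j-q^{2j})Q_j$, so that
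\[
\|H_w-H_{q^2}\|\le C(w-q^2)\sum_{j\ge1}j\,(w/q)^{j-1}.
\]
The series is bounded because $w/q\le2q\le4/5$.
\end{proof}

\subsubsection{The approximation theorem}

We can now describe an arbitrary product of pure states. Central states commute, so ordering the factors is no restriction.

\begin{thm}\label{thm:main}
Let $k\ge1$ and $|t_1|\le\dots\le|t_k|\le N$. Let $m$ be the measure of the state $\varphi_{t_1}\ast\dots\ast\varphi_{t_k}$, and set $r_j=r(t_j)$ and $x=q^{-1}r_1\cdots r_k$. Then
\begin{align}
\|m-K_{r_2\cdots r_k}\delta_{t_1}\|&\le\frac CN,\label{eq:main1}\\
\|m-\eta_x\|&\le\frac CN+C\,\frac{\min(1,|x|)}{z(t_1)^2}.\label{eq:main2}
\end{align}
If moreover $|r_1|\ge1/2$, then $\|m-\eta_x\|\le C\ln(N)/N^2$.
\end{thm}

\begin{proof}
We may assume that $N$ is larger than an absolute constant. For $k=1$ everything follows from Lemma \ref{lem:Kbounds}, so let $k\ge2$. Set $x_j=q^{-1}r_1\cdots r_j$ and $m_j=K_{r_2\cdots r_j}\delta_{t_1}$, with $m_1=\delta_{t_1}$. We have $m=P_{t_k}\cdots P_{t_2}\delta_{t_1}$.

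Suppose first that $|t_2|<3$. Then $|u_n(t_1)u_n(t_2)|/d_n\le(n+1)^2(9q)^n$, so \eqref{eq:ubl} gives $\|P_{t_2}\delta_{t_1}-\sigma\|\le Cq$, and therefore $\|m-\sigma\|\le Cq$. Since $|x|\le9q$, Lemma \ref{lem:Kbounds} also gives $\|m_k-\sigma\|\le Cq$. This proves \eqref{eq:main1} in that case.

Suppose now that $|t_2|\ge3$. By Lemma \ref{lem:key}, $P_{t_j}m_{j-1}-m_j=(G_{t_j}-1)(m_j-\sigma)$ for $j\ge2$. Hence
\begin{equation}\label{eq:telescope}
m-m_k=\sum_{j=2}^kP_{t_k}\cdots P_{t_{j+1}}(G_{t_j}-1)(m_j-\sigma).
\end{equation}
The $P_t$ being contractions, Lemmas \ref{lem:Kbounds} and \ref{lem:key} yield
\[
\|m-m_k\|\le C\sum_{j=2}^kq^2(r_j^{-2}-1)\min(1,|x_j|).
\]
We split this sum in two. The ordering gives $|x_j|\le q^{-1}|r_j|^j$, so a term with $|r_j|<1/2$ is at most $q|r_j|^{j-2}\le q2^{2-j}$. These terms contribute at most $2q$. If $|r_j|\ge1/2$, then $r_j^{-2}-1\le CY(t_j)$. Since $|x_j|=e^{L-Y(t_1)-\dots-Y(t_j)}$, these terms contribute at most
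\[
Cq^2\sum_jY(t_j)\min(1,|x_j|)\le Cq^2\int_0^\infty\min(1,e^{L-s})\,\dd s=Cq^2(L+1).
\]
This proves \eqref{eq:main1}, and \eqref{eq:main2} follows by Lemma \ref{lem:Kbounds}. Finally, if $|r_1|\ge1/2$, then $|t_2|\ge3$, there is no term of the first kind, and $z(t_1)^{-2}\le4q^2$.
\end{proof}

\begin{cor}\label{cor:pure}
For all $t\in[-N,N]$ and $k\ge2$,
\[
\Big|\,\|\varphi_t^{\ast k}-h\|_{TV}-F\big(N|t/N|^k\big)\Big|\le\frac CN.
\]
\end{cor}

\begin{proof}
Here $|x|\le qz(t)^2$, so by \eqref{eq:main2} the distance is $F(|x|)+O(1/N)$. Let $X=N|t/N|^k$. If $|t|<2$, both $|x|$ and $X$ are $O(1/N)$. Otherwise $X=Ne^{-k\ell}$ and $|x|=e^{L-kY}$, so that \eqref{eq:Flip} and \eqref{eq:Yl} give
\[
0\le F(X)-F(|x|)\le q^2\big(1+k(e^{2Y}-1)\big)\min(1,Ne^{-k\ell}).
\]
If $\ell\le1$, then $e^{2Y}-1\le C\ell$ and this is $O(\ln(N)/N^2)$. If $\ell>1$, it is at most $CNq^2ke^{-(k-2)\ell}\le C/N$.
\end{proof}

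\begin{rem}\label{rem:optimal}
The order $1/N$ is optimal, both in \eqref{eq:main1} and in Corollary \ref{cor:pure}. Take $k=2$ and $t_1=t_2=2\sqrt N$, so that $w=z(t_1)^{-2}\sim1/(4N)$ and $x=4(1-2w)+O(N^{-2})$. Since $\|\eta_{wx}-\sigma\|=O(1/N)$, we have $H_w(\eta_x-\sigma)=(1+w)(\eta_x-\sigma)+O(N^{-2})$ in norm. Now $K_{r_2}\delta_{t_1}=H_w\eta_x$ and $m=H_{q^2}^{-1}H_w^2\eta_x$. It follows that $\|m-K_{r_2}\delta_{t_1}\|_{TV}\sim wF(4)$ and that
\[
\|m-\sigma\|_{TV}-F(4)\sim2w\big(F(4)-4F'(4)\big)\sim\frac{13}{32N}.
\]
\end{rem}

To pass to an arbitrary central state $\varphi_\mu$, let $T,T_1,T_2,\dots$ be independent with law $\mu$. Then $\varphi_\mu^{\ast k}=\E(\varphi_{T_1}\ast\dots\ast\varphi_{T_k})$, so averaging \eqref{eq:main1} gives its measure, hence $D_N(k)$, up to $O(1/N)$. From now on we write $Y=Y(T)$, $\ell=\ell(T)$ and
\[
S_k=\sum_{i\le k}Y(T_i),\qquad x_k=q^{-1}\prod_{i\le k}r(T_i)=\pm e^{L-S_k}.
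\]
If $Y(t)\le L/2$ then $z(t)^{-2}\le q$. Therefore \eqref{eq:main2} yields
\begin{equation}\label{eq:average}
|D_N(k)-\F(x_k)|\le C/N+Ck\,\P(Y>L/2).
\end{equation}

\subsection{The quantum uniform plane Kac walk}

A rotation of angle $\theta$ in a quantum random plane corresponds to the state $\varphi_{N-\tau}$ with $\tau=2(1-\cos\theta)$, see \cite[Sec 3.2]{Fre}. We now let $\tau$ have any law on $[0,4]$ other than $\delta_0$. In particular, it may charge $0$ or concentrate near $0$ as $N$ grows.

\begin{thm}\label{thm:kac}
Let $N\ge6$ and $T=N-\tau$, where $\tau\in[0,4]$ has mean $\bar\tau>0$ and variance $v$. For $k\ge1$, set $a_k=N(1-\bar\tau/N)^k$. Then
\[
|D_N(k)-F(a_k)|\le C\,\frac{\ln N}{N}\left(\frac{v}{\bar\tau}+\frac1N\right)\quad\text{and}\quad D_N(k)\le\frac{\sqrt5}{2}\,a_k.
\]
As $v\le4\bar\tau$, for every sequence of such laws and every $c\in\R$,
\[
D_N\left(\frac{N(\ln N+c)}{\bar\tau}\right)\longrightarrow F(e^{-c}).
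\]
\end{thm}

\begin{proof}
We begin with the second inequality. The roots of $u_n$ are symmetric and lie in $]-2,2[$, so $u_n(t)/t^n$ is non-decreasing on $[2,\infty[$ with limit $1$. Given the $T_i$, the measure $m$ of Theorem \ref{thm:main} thus satisfies $0\le\widehat m(n)\le X^n$, where $X=N\prod_i(T_i/N)$. If $X\le2/\sqrt5$, then \eqref{eq:ubl} gives
\[
\|m-\sigma\|_{TV}\le\frac{X}{2\sqrt{1-X^2}}\le\frac{\sqrt5}{2}X,
\]
and otherwise the last bound is trivial. It remains to note that $\E(X)=a_k$.

For the first inequality we may assume $N$ large, so that $r\ge1/2$ on $[N-4,N]$. Then $D_N(k)=\F(x_k)+O(\ln(N)/N^2)$ by the last part of Theorem \ref{thm:main}. Set $b=\E(x_k)$ and $s=k\bar\tau/N$. The function $r$ is $(C/N)$-Lipschitz on $[N-4,N]$, and
\[
0\le\frac TN-r(T)=r(T)\,\frac{q^2(r(T)^{-2}-1)}{1+q^2}\le\frac{C\tau}{N^3}.
\]
Hence $b\le a_k\le Ne^{-s}$ and $\ln(a_k/b)\le C(1+s)/N^2$. By \eqref{eq:Flip},
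\[
0\le F(a_k)-F(b)\le C\,\frac{1+s}{N^2}\min(1,Ne^{-s})\le C\,\frac{\ln N}{N^2}.
\]
Next, $\var(r(T))\le Cv/N^2$. By independence, $\var(x_k)/b^2\le e^{\delta s}-1$ with $\delta=Cv/(\bar\tau N)=O(1/N)$. Therefore
\[
\frac{\var(x_k)}{\max(1,b)^2}\le\delta se^{\delta s}\min(1,N^2e^{-2s})\le C\delta\ln N,
\]
because for large $N$ the middle term is maximal at $s=\ln N$. Lemma \ref{lem:mix} now gives the inequality. Finally, $a_k\to e^{-c}$ for $k=\lfloor N(\ln N+c)/\bar\tau\rfloor$.
\end{proof}

\subsection{Mixed states and the cut-off criterion}

Let $\mu_N$ now be any probability measure on $[-N,N]$. The problem then reduces to the passage of the classical random walk $S_k$ through the level $L$.

\begin{lem}\label{lem:sandwich}
For all $k\ge1$ and $A\ge0$,
\[
\P(S_k\le L-A)-Ce^{-A}-\frac CN\le D_N(k)\le\P(S_k<L+A)+Ce^{-A}+\frac CN.
\]
\end{lem}

\begin{proof}
Condition on the steps and use \eqref{eq:main2}, noting that $|z(t_1)|\ge\max(1,|x|)$. If $|x|\ge e^A$, then $m([-2,2])\le Ce^{-2A}+C/N$, whereas $\sigma([-2,2])=1$. If $|x|\le e^{-A}$, then $\|m-\sigma\|\le Ce^{-A}+C/N$. Averaging gives the two bounds.
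\end{proof}

If $\E(\ell)=0$, then $T=\pm N$ and $D_N$ is identically $1$. We exclude this case.

\begin{thm}\label{thm:criterion}
Set $\kappa_N=\ln(N)/\E(\ell)$. Then, uniformly in $k\ge1$,
\[
1-k/\kappa_N-o(1)\le D_N(k)\le e^{2-k/(2\kappa_N)}+o(1).
\]
Moreover, the walks have a cut-off at some $k_N\to\infty$ if and only if
\begin{equation}\label{eq:criterion}
\E(\ell^2)=o\big(\ln(N)\,\E(\ell)\big),
\end{equation}
and in that case $k_N\sim\kappa_N$.
\end{thm}

\begin{proof}
Set $\xi=Y/L\in[0,1]$. By \eqref{eq:Yl}, $\kappa_N\E(\xi)\ge1$ and $\kappa_N\E(\xi)\to1$, while \eqref{eq:criterion} is equivalent to $\E(\xi^2)=o(\E(\xi))$. We always apply Lemma \ref{lem:sandwich} with $A=\sqrt L$. The lower bound on $D_N(k)$ is then Markov's inequality for $S_k$. Since $1-e^{-\xi}\ge\xi/2$, we also have
\begin{equation}\label{eq:laplace}
\P(S_k\le2L)\le e^2\,\E(e^{-S_k/L})\le e^{2-k\E(\xi)/2},
\end{equation}
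which gives the upper bound.

Assume \eqref{eq:criterion}. As $\E(\xi)^2\le\E(\xi^2)$, we get $\kappa_N\to\infty$. For $\alpha>0$, the variable $S_{\lfloor\alpha\kappa_N\rfloor}/L$ has mean tending to $\alpha$ and variance at most $\alpha\kappa_N\E(\xi^2)\to0$. The cut-off at $\kappa_N$ follows.

Conversely, assume that there is a cut-off at $k_N\to\infty$. By Lemma \ref{lem:sandwich},
\begin{equation}\label{eq:passage}
\begin{aligned}
\P\big(S_{\lfloor\alpha k_N\rfloor}<L+\sqrt L\big)&\to1&&\text{for }0<\alpha<1,\\
\P\big(S_{\lfloor\alpha k_N\rfloor}>L-\sqrt L\big)&\to1&&\text{for }\alpha>1.
\end{aligned}
\end{equation}
Taking $\alpha=1/2$ and comparing with \eqref{eq:laplace} shows that $k_N\E(\xi)$ is bounded. The measures $\Lambda_N(\dd s)=k_N\,s\,\P(\xi\in\dd s)$ on $[0,1]$ therefore have bounded mass. Let $\Lambda$ be their weak limit along a subsequence. For $\lambda>0$,
\[
\E\big(e^{-\lambda S_{\lfloor\alpha k_N\rfloor}/L}\big)\longrightarrow\exp\left(-\alpha\int_{[0,1]}\frac{1-e^{-\lambda s}}{s}\,\dd\Lambda(s)\right),
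\]
the integrand being $\lambda$ at $s=0$. Thus $S_{\lfloor\alpha k_N\rfloor}/L$ converges in law to the value $\Sigma_\alpha$ of a subordinator with drift $\Lambda(\{0\})$ and L\'evy measure $s^{-1}\Lambda(\dd s)$ on $]0,1]$.

By \eqref{eq:passage}, almost surely $\Sigma_\alpha\le1$ if $\alpha<1$ and $\Sigma_\alpha\ge1$ if $\alpha>1$. A subordinator with non-zero L\'evy measure has unbounded marginals, so $\Lambda$ is carried by $\{0\}$, and then $\Lambda=\delta_0$. As this holds for every limit point, $k_N\E(\xi)\to1$ and $k_N\E(\xi^2)\to0$. This gives \eqref{eq:criterion} and $k_N\sim\kappa_N$.
\end{proof}

For instance, \eqref{eq:criterion} holds as soon as $|T|\ge N^{1-\epsilon_N}$ almost surely, with $\epsilon_N\to0$. It fails if $T$ only takes the values $0$ and $N$.

Theorem \ref{thm:criterion} leaves aside the walks which mix in a bounded number of steps. Since $D_N(1)=\|\mu_N-\sigma\|_{TV}$, the following statement settles them.

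\begin{prop}\label{prop:bounded}
Fix $j\ge2$. Then $D_N(j)\to0$ if and only if $|T|/N^{1-1/j}\to0$ in probability, and $D_N(j)\to1$ if and only if $|T|/N^{1-1/j}\to\infty$ in probability.
\end{prop}

\begin{proof}
We may replace $|T|/N^{1-1/j}$ by $W=q^{1-1/j}|z(T)|$. Since $|x_j|$ is a product of $j$ independent copies of $W$, both conditions are sufficient by Lemma \ref{lem:sandwich}. For their necessity, note that the last term of \eqref{eq:main2} is at most $C|r_2|$, and that $|r(T)|=q^{1/j}W$.

If $D_N(j)\to0$, then $x_j$ is tight by Lemma \ref{lem:sandwich}, hence so is $W$. Thus $r(T)\to0$ in probability and $\F(x_j)\to0$. By Lemma \ref{lem:mix}, any limit in law $\xi$ of $x_j$ satisfies $\E(\eta_\xi)=\sigma$. Integrating $y^2$ gives $1+\E(\xi^2)=1$. So $x_j\to0$, and therefore $W\to0$, in probability.

Suppose now that $\P(W\le M)\ge\epsilon>0$ along a subsequence. With probability at least $\epsilon^j$, the measure $m$ is then within $o(1)$ of some $\eta_x$ with $|x|\le M^j$. Since $\eta_x\ge(1+M^j)^{-2}\sigma$, the distance $D_N(j)$ does not tend to $1$.
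\end{proof}

Continuous time is covered too. By \cite[Thm 10.2]{CFK}, the central L\'evy processes on $O_N^+$ are the semigroups of central states given by
\[
\psi_s(\chi_n)=d_n\exp\left(-\frac{s}{d_n}\int\frac{u_n(N)-u_n(t)}{N-t}\,\dd\nu(t)\right),
\]
where $\nu=\nu_N$ is a finite positive measure on $[-N,N]$. Here and below, integrands are extended by continuity at $N$. The atom at $N$ is the Brownian part. Set $M_i=\int\ell(t)^i(N-t)^{-1}\,\dd\nu(t)$ for $i=1,2$, and assume that $M_1>0$.

\begin{cor}
These processes have a cut-off if and only if $M_2=o(M_1\ln N)$, and it then occurs at time $\ln(N)/M_1$.
\end{cor}

\begin{proof}
Fix $N$ and let $\mu^{(\delta)}$ be the measure of $\psi_\delta$. The quotients $(u_n(N)-u_n(t))/(N-t)$ span all polynomials, so $\delta^{-1}(N-t)\mu^{(\delta)}(\dd t)\to\nu$ weakly as $\delta\to0$. Hence $\delta^{-1}\int\ell^i\,\dd\mu^{(\delta)}\to M_i$. Choose $\delta_N$ so small that both errors are $o(M_1)$ and that $\delta_N$ is negligible compared with the time under consideration. Theorem \ref{thm:criterion} applied to $\psi_{\delta_N}$ gives the result, the distance being monotone in time.
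\end{proof}

\subsection{Classification of the profiles}

The profile $F(e^{-c})$ is not universal. To describe all the others, call a real random variable $Z$ \emph{admissible} if its law is infinitely divisible with L\'evy measure carried by $]0,\infty[$. Constants and Gaussian variables are admissible. Call $V$ a \emph{sign factor} if it is either uniform on $\{-1,1\}$, or the product of a Poisson number of independent identically distributed variables with values in $[-1,0[$. The Poisson parameter may vanish, in which case $V=1$.

We will use the following classical facts \cite[Chap XVII]{Fel}. Suppose that the sum of $k_N\to\infty$ independent copies of $\xi_N$ converges in law. Then the limit is infinitely divisible, $k_N(\E(e^{i\beta\xi_N})-1)$ converges to its characteristic exponent, and $k_N\P(\xi_N\in\cdot)$ converges to its L\'evy measure on continuity sets bounded away from $0$. In particular, a sum of $o(k_N)$ copies tends to $0$ in probability, and the limit is admissible if $\xi_N\ge-o(1)$.

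\begin{thm}\label{thm:profiles}
Up to a dilation of the variable $c$, the profiles of sequences of central random walks on $O_N^+$ are exactly the following functions:
\begin{enumerate}
\item[(I)] $f(c)=\P(Z<-c)$, where $Z$ is admissible and has no atom;
\item[(II)] $f(c)=\F(Ve^{-Z-c})$, where $Z$ is admissible and $V$ is an independent sign factor.
\end{enumerate}
\end{thm}

\begin{proof}
Let $f$ be a profile, obtained with $k=k_N$ and $\omega=\omega_N$. We pass to subsequences freely. By monotonicity, the convergence to $f$ is uniform. Hence the jumps of $D_N$ tend to $0$ uniformly, and $\omega\to\infty$ because $f$ is not constant. We may thus assume that $k$ is an integer. There is a cut-off at $k$, so by Theorem \ref{thm:criterion} we have $k\E(Y)\sim L$ and $k\E(Y^2)=o(L^2)$. Setting $k(c)=\lfloor k+c\omega\rfloor$, we deduce from \eqref{eq:average} that
\begin{equation}\label{eq:flimit}
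f(c)=\lim\F(x_{k(c)}).
\end{equation}

\emph{Step 1: the modulus of $x_{k(c)}$.} Set $a_N=\omega L/k$. We may assume that $a_N\to a\in[0,\infty]$. Put $b_N=1$ if $a$ is finite and $b_N=a_N$ otherwise. Given $\epsilon>0$, Lemma \ref{lem:sandwich} provides $c,A>0$ such that, for large $N$, we have $S_{k(c)}>L-A$ and $S_{k(-c)}<L+A$ with probability at least $1-\epsilon$. On that event,
\[
|S_k-L|\le A+S_{k(c)}-S_{k(-c)},
\]
and $\E(S_{k(c)}-S_{k(-c)})\le3ca_N$ for large $N$. Hence $(S_k-L)/b_N$ is tight, and we may assume that it converges in law to some $Z'$. It is the sum of $k$ copies of $\xi=(Y-L/k)/b_N$, and $\xi\ge-a_N/(\omega b_N)\to0$. Thus $Z'$ is admissible. Since $\omega=o(k)$, we also have
\begin{equation}\label{eq:window}
\frac{S_{k(c)}-L}{b_N}-\frac{S_k-L}{b_N}\longrightarrow c\lim\frac{a_N}{b_N}\quad\text{in probability.}
\end{equation}
If $a=\infty$ and $-c$ is not an atom of $Z'$, then $x_{k(c)}$ converges in law to a variable equal to $\infty$ with probability $\P(Z'<-c)$ and to $0$ otherwise. By \eqref{eq:flimit} and Lemma \ref{lem:mix}, $f(c)=\P(Z'<-c)$. As $f$ is continuous, $Z'$ has no atom and we are in case (I).

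\emph{Step 2: the sign.} Assume now that $a<\infty$. Let $\varepsilon$ be the sign of $r(T)$ and $p=\P(\varepsilon=-1)$. Reversing the signs of all the steps does not change $\F(x_{k(c)})$, so we may assume that $p\le1/2$, and also that $kp\to\lambda\in[0,\infty]$. The joint law of the sum of the copies of $\xi$ and of the product of the signs is determined by the powers of $\E(e^{i\beta\xi})$ and $\E(\varepsilon e^{i\beta\xi})$.

Suppose that $\lambda=\infty$. For fixed $\beta$ we have $\E(e^{i\beta\xi})=1+O(1/k)$, hence $\E|e^{i\beta\xi}-1|^2=O(1/k)$. The Cauchy--Schwarz inequality gives
\[
\E(\varepsilon e^{i\beta\xi})=1-2p+O\big(1/k+\sqrt{p/k}\big)=1-2p+o(p).
\]
The $k(c)$-th power of this number tends to $0$. The sign of $x_{k(c)}$ is therefore asymptotically uniform and independent of its modulus. We take $Z=Z'$ and $V$ uniform.

Suppose that $0<\lambda<\infty$. Since $\limsup k\P(|\xi|>M)$ tends to $0$ as $M\to\infty$, the law of $\xi$ given $\varepsilon=-1$ is tight. We may assume that it converges to the law of some $J\ge0$. With $\xi'=\xi\mathbf 1_{\varepsilon=1}$, we have for $j\in\{0,1\}$
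\[
k\big(\E(\varepsilon^je^{i\beta\xi})-1\big)=k\big(\E(e^{i\beta\xi'})-1\big)+\lambda\big((-1)^j\E(e^{i\beta J})-1\big)+o(1).
\]
The case $j=0$ shows that the sum of $k$ copies of $\xi'$ converges in law to some $Z$, which is admissible. The two cases together show that the sum and the sign converge jointly to $(Z+J_1+\dots+J_P,(-1)^P)$. Here $P$ is Poisson with parameter $\lambda$, the $J_i$ are copies of $J$, and all variables are independent. We take $V=\prod_{i\le P}(-e^{-J_i})$. Lastly, if $\lambda=0$, we take $Z=Z'$ and $V=1$.

In all three cases, \eqref{eq:window} shows that $x_{k(c)}$ converges in law to $Ve^{-Z-ac}$. Thus $f(c)=\F(Ve^{-Z-ac})$. Since $f$ is not constant, $a>0$ and we are in case (II).

\emph{Step 3: all these functions occur.} They are continuous and have the right limits at infinity, by Lemma \ref{lem:mix} in case (II). By the L\'evy--Khintchine formula, $Z$ is the limit in law of variables $Z_N-\gamma_N$, where $\gamma_N\in\R$ and $Z_N$ is compound Poisson with a finite intensity $\Pi_N$ of compact support in $]0,\infty[$. Repeating terms if necessary, we may assume that $|\gamma_N|$, $\|\Pi_N\|$ and the points of the support are at most $L^{1/8}$ for large $N$.

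Let $b=\sqrt L$ in case (I) and $b=1$ in case (II). Let $J_N$ have law $\Pi_N/N+(1-\|\Pi_N\|/N)\delta_0$, and define an independent variable $V_N$ as follows. In case (I), $V_N=1$. If $V$ is uniform, so is $V_N$. If $V$ is a Poisson product with parameter $\lambda$ of copies of $V'$, then $V_N=\min(V',-1/L)$ with probability $\lambda/N$ and $V_N=1$ otherwise. Set
\[
\rho=V_N\exp\left(-\frac{L-b\gamma_N}{N}-bJ_N\right).
\]
For large $N$ we have $\sqrt q\le|\rho|\le1$. Thus $T=\rho/q+q/\rho$ lies in $[-N,N]$ and $r(T)=\rho$. Moreover, \eqref{eq:average} gives $D_N(j)=\F(x_j)+O(1/N)$ for all $j$.

Take $k=N$ and $\omega=bN/L$. The sum of $k(c)$ copies of $J_N$ is within total variation distance $o(1)$ of $Z_N$, by the Poisson approximation of the binomial law. The product of $k(c)$ copies of $V_N$ converges in law to $V$ in case (II). Finally,
\[
k(c)\,\frac{L-b\gamma_N}{N}=L+b\big(c-\gamma_N+o(1)\big).
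\]
Hence $x_{k(c)}$ converges in law to $Ve^{-Z-c}$ in case (II). In case (I), it converges to a variable equal to $\infty$ on $\{Z<-c\}$ and to $0$ elsewhere. Lemma \ref{lem:mix} concludes the proof.
\end{proof}

\begin{rem}
Type (I) occurs for very simple walks. Let $T=Ne^{-W}$, where $W\ge0$ is a fixed bounded non-constant variable. By Lemma \ref{lem:sandwich} and the central limit theorem, there is a cut-off at $\ln(N)/\E(W)$ with a window of order $\sqrt{\ln N}$ and a Gaussian profile.
\end{rem}

\section{Further examples}\label{sec:further}

The quantum permutation group $S_N^+$ of \cite{Wan2} is obtained by requiring the $u_{ij}$ to be projections which sum to $1$ along each row and column. Let $N\ge9$ and $\chi=\sum_iu_{ii}$. By \cite{Ban2}, the irreducible characters are the $u_{2n}(\sqrt\chi)$, and the dimensions are the $u_{2n}(\sqrt N)$. The law of $\chi$ under $h$ is the image of $\sigma$ under $y\mapsto y^2$.

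The spectrum of $\chi$ in $C(S_N^+)$ is $[0,N]$. Indeed, $0\le\chi\le N$, and the image of $\chi$ in the quotient $C(S_4^+)\otimes C(S_{N-4})$ has spectrum $[0,4]+\{0,\dots,N-6,N-4\}$. As in Subsection \ref{subsec:central}, central states therefore correspond isometrically to laws of a random variable $U\in[0,N]$.

\begin{thm}
For central random walks on $S_N^+$, Theorem \ref{thm:criterion} holds with $\ell=\ln(N/\max(U,4))$. Theorem \ref{thm:profiles} also holds, the only sign factor in \textup{(II)} being the uniform one.
\end{thm}

\begin{proof}
Identify the law of $U$ with the symmetric law of $\pm\sqrt U$, and use the notation of Section \ref{sec:orth} with $\sqrt N$ in place of $N$. Lemmas \ref{lem:K} and \ref{lem:Kbounds}, and the estimate on $G_t$ in Lemma \ref{lem:key}, only use that this parameter is a real number at least $3$. Let $R=(1+K_{-1})/2$ be the symmetrization operator. Then $RP_t$ is symmetrization followed by convolution with a state on $S_N^+$, hence is a contraction. Applying $R$ to \eqref{eq:telescope} and to the case $|t_2|<3$, we obtain Theorem \ref{thm:main} for the symmetrized measures.

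With $T=\sqrt U$, Lemma \ref{lem:sandwich} follows as before. So does \eqref{eq:average}, with $x_k$ multiplied by an independent uniform sign. The proofs of Theorems \ref{thm:criterion} and \ref{thm:profiles} use nothing else, Step 2 being now unnecessary. Finally, replacing $N$ and $T$ by their squares doubles both $\ell$ and $\ln N$, which affects neither $\kappa_N$ nor \eqref{eq:criterion}.
\end{proof}

As an illustration, consider the quantum conjugates of a random permutation moving $\tau\le N/2$ points, so that $U=N-\tau$. Assume that $\bar\tau=\E(\tau)>0$ and $\E(\tau^2)=o(\bar\tau N/\ln N)$. Then $Y=\tau/(2N)+O(\tau^2/N^2)$. For $k=\lfloor N(\ln N+c)/\bar\tau\rfloor$, computing the mean and variance shows that $S_k-L\to c/2$ in probability. Therefore
\[
D_N\left(\frac{N(\ln N+c)}{\bar\tau}\right)\longrightarrow\left\|\frac{\eta_{e^{-c/2}}+\eta_{-e^{-c/2}}}{2}-\sigma\right\|_{TV}\qquad(c\in\R).
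\]
The quantum random transpositions of \cite{FTW} are the case where $\tau=0$ with probability $1/N$ and $\tau=2$ otherwise.

\end{document}
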